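\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cha}{\mathrm{cha}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}

\begin{document}

\title[Disordered wires by elementary means]{Disordered quantum wires: an elementary proof of the transfer matrix scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachmann, Butz and De Roeck proved that the transfer matrix of a weakly disordered wire, with its free oscillations removed, converges to the solution of a linear stochastic differential equation close to that of the DMPK theory. We give an elementary proof of their theorem. It covers both symmetry classes, gives convergence on path space, and needs only a finite variance of the potential. The transfer matrix is a sum of orthogonal terms indexed by sets of layers, and its Euler approximation is the part of this sum in which no two layers lie in the same block. A union bound on the other terms replaces the diffusion approximation theorems of the earlier proofs. We also give a short proof of Ohm's law for the DMPK equation, with an explicit error bound.
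\end{abstract}

\maketitle

\section{Introduction}

After recalling the physical problem, we describe the argument and compare it with earlier ones in Section~\ref{sub:goals}. Section~\ref{sec:dmpk} treats Ohm's law and is not used afterwards. The model and the main theorem are in Section~\ref{sec:model}, and the proof is in Section~\ref{sec:proof}.

\subsection{Physical background}

A wave of fixed energy crosses a wire of width $N$ in $2N$ channels, half of them in each direction. Impurities of strength $\la$ mix the channels over a distance of order $\la^{-2}$, the mean free path. The mixing is recorded by a $2N\times 2N$ transfer matrix, which determines the conductance $g$. Dorokhov \cite{D} and Mello, Pereyra and Kumar \cite{MPK} (DMPK) modelled this matrix by an isotropic multiplicative Brownian motion, whose time $s$ is the length of the wire in mean free paths. For $1\ll s\ll N$ their theory predicts Ohm's law $\E g\approx N/s$ and a variance of $g$ that depends only on the symmetry class; see \cite{Bee}. To connect the theory with a Hamiltonian, one has to prove that a product of about $\la^{-2}s$ microscopic transfer matrices has a diffusion limit.

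\subsection{Earlier work, method, and results}\label{sub:goals}

Such limits were obtained independently by Valk\'o and Vir\'ag \cite{VV} and by Bachmann and De Roeck \cite{BdR}. The latter paper was corrected and extended by Bachmann, Butz and De Roeck. Their main theorem \cite[Theorem~8]{BBD} is Theorem~\ref{thm:main} below.

The proof in \cite{BBD} has two stages. The driving noise is shown to converge by a semimartingale limit theorem from \cite{JS}. The product is then treated by the diffusion approximation theorem \cite[Theorem~7.4.1]{EK}, which rests on the martingale problem. Checking its hypotheses takes stopping times, bounds on the largest jumps, and a summation by parts. The proofs in \cite{VV} and in the work of Sadel and Vir\'ag \cite{SV} also go through a general limit theorem for Markov chains. They assume $3$ and $6+\eps$ moments respectively, and they include features that are absent here, namely a varying energy and, in \cite{SV}, evanescent modes. One could also pass from the noise to the product by quoting the stability theory for stochastic differential equations of Kurtz and Protter \cite{KP}, which moves the difficulty into that theory. For a semigroup approach to matrix products, see \cite{Ber}.

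We use none of these theorems. The matrix of interest is a product $\prod_x(1+X_x)$ with independent centred $X_x$. Cut the wire into blocks $I$ of macroscopic length $\delta$, and compare
\[
\prod_x(1+X_x)\qquad\text{with}\qquad \prod_I\Big(1+\sum_{x\in I}X_x\Big).
\]
Multiplied out, the first product has one term for each set of layers, and these terms are orthogonal. The second consists of exactly those terms that use at most one layer per block. The mean square difference is therefore bounded by a sum over pairs of layers in a common block, and it is $O(\delta+\la^2)$. The second product is a fixed polynomial in the block sums, which obey the central limit theorem. The same estimate, applied to Brownian increments, identifies the limit as $\delta\to0$.

The ingredients have a history. The removal of the free evolution and the computation of the covariance from oscillating sums are taken from \cite{VV,BdR,BBD}. Blocking appears as a heuristic in \cite[Section~4]{KVV}. The construction of a stochastic exponential from products over finer and finer partitions is classical \cite{Em,Sk}, and we claim no novelty for that aspect of Lemma~\ref{lma:product}. Coarse-graining an orthogonal multilinear expansion is familiar from polynomial chaos \cite{CSZ}. Our point is that one such estimate, uniform in $\la$, handles the wire and its limit together and leaves only the central limit theorem to be proved.

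\section{Random matrix theory: Ohm's law}\label{sec:dmpk}

Let $\beta\in\{1,2,4\}$ and $N_\beta=\beta N+2-\beta$. In the DMPK theory the conductance is $g_N=\sum_{k=1}^NT_k$, where the transmission eigenvalues $T_k\in[0,1]$ start from $T_k(0)=1$ and solve
\begin{multline}\label{eq:dmpk}
\dd T_k=\bigg[-T_k+\frac{2T_k}{N_\beta}\Big(1-T_k+\frac\beta2\sum_{j\ne k}\frac{T_k+T_j-2T_kT_j}{T_k-T_j}\Big)\bigg]\dd s\\
+\sqrt{\frac{4T_k^2(1-T_k)}{N_\beta}}\,\dd B_k
\end{multline}
with independent Brownian motions $B_k$. See \cite{Bu} for well-posedness. Ohm's law is proved in \cite[Theorem~2]{BBD} by compactness and uniqueness for the infinite hierarchy of moment equations of Mello and Stone \cite{MS}. We use the same formula for the drift of $g_N$, but estimate the distance to the limit directly. For $\beta=2$, finer results, including universal conductance fluctuations, have been obtained from the exact solution by Wang and Wolfs \cite{WW}.

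\begin{thm}[Ohm's law]\label{thm:ohm}
For all $N\ge1$, $p\ge1$ and $s\ge0$,
\[
\left|\frac{\E\, g_N(s)^p}{N^p}-\frac1{(1+s)^p}\right|\le\frac{p(1+s)}{N}.
\]
\end{thm}

\begin{proof}
Sum \eqref{eq:dmpk} over $k$. Combining the terms $(j,k)$ and $(k,j)$ removes the denominators $T_k-T_j$ and leaves $\sum_{j<k}(T_k+T_j-2T_kT_j)=(N-1)g_N-g_N^2+\sum_kT_k^2$. Hence $G=g_N/N\in[0,1]$ satisfies
\[
\dd G=(-G^2+r)\,\dd s+\dd M,\qquad r=\frac{2-\beta}{N_\beta}\Big(G^2-\frac1N\sum_kT_k^2\Big).
\]
Here $|r|\le1/N$, and $M$ is a martingale with $\dd\langle M\rangle\le N^{-2}\dd s$, because $4T_k^2(1-T_k)\le1$ and $N_\beta\ge N$. Put $u=1/(1+s)$ and $\Delta=G-u$. Since $u'=-u^2$, the drift of $\Delta$ is $-(G+u)\Delta+r$. By It\^o's formula,
\[
\frac{\dd}{\dd s}\E\Delta^2\le\E\Big(-2u\Delta^2+\frac{2|\Delta|}N\Big)+\frac1{N^2}\le\frac1{2uN^2}+\frac1{N^2}=\frac{3+s}{2N^2}.
\]
As $\Delta(0)=0$, we get $\E\Delta^2\le(1+s)^2/N^2$. Finally, $|G^p-u^p|\le p|\Delta|$.
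\end{proof}

\section{The microscopic model}\label{sec:model}

The model and all normalizations are those of \cite[Section~3]{BBD}.

\subsection{The Hamiltonian; channels and chaoticity}

Fix $N\ge1$, a magnetic phase $0\le\gamma<2\pi/N$ and an energy $E$ with $0<|E|<2$. On $\C^N=\ell^2(\Z_N)$ let
\[
(U\phi)(z)=\ep{\iu\gamma}\phi(z+1),\qquad H_\perp=h_1(U+U^*),\qquad P=1+h_2U,
\]
where $h_1,h_2>0$ and $|E|+2h_1+2h_2<2$. The Hamiltonian acts on $\C^N$-valued sequences by
\[
(H\Psi)_x=P^*\Psi_{x+1}+H_\perp\Psi_x+P\Psi_{x-1}+\la V_x\Psi_x .
\]
In the disordered layers $x=1,2,\dots$, the matrix $V_x$ is diagonal with entries $V(x,z)$. These are i.i.d.\ real random variables with a fixed law of mean $0$ and variance $1$. The case $\gamma=0$ is the time reversal invariant one.

The vectors $\phi_\nu(z)=N^{-1/2}\ep{2\pi\iu\nu z/N}$, $\nu\in\Z_N$, form an orthonormal eigenbasis of $U$, with eigenvalues $\ep{\iu\theta_\nu}$, $\theta_\nu=\gamma+2\pi\nu/N$. Write the eigenvalues of $P$ as $1+h_2\ep{\iu\theta_\nu}=\rho_\nu\ep{\iu\alpha_\nu}$, with $\rho_\nu\ge1-h_2$ and $|\alpha_\nu|<\pi/2$. At $\la=0$, the wave $\ep{\iu kx}\phi_\nu$ has energy $E$ if and only if $E=2\rho_\nu\cos(k-\alpha_\nu)+2h_1\cos\theta_\nu$. The two solutions and their common speed are
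\[
k_\nu^\pm=\alpha_\nu\pm q_\nu,\qquad v_\nu=2\rho_\nu\sin q_\nu,\qquad\text{where}\quad q_\nu=\arccos\frac{E-2h_1\cos\theta_\nu}{2\rho_\nu}\in(0,\pi).
\]
A \emph{channel} is a pair $a=(\sigma,\nu)\in\{+,-\}\times\Z_N$. We set
\[
\sigma_a=\sigma,\qquad k_a=k^\sigma_{\sigma\nu},\qquad v_a=v_{\sigma\nu},\qquad \psi_a(x,z)=v_a^{-1/2}\,\ep{\iu k_ax}\,\phi_{\sigma\nu}(z),
\]
and $\bar a=(-\sigma,\nu)$. If $\gamma=0$, then $\alpha_{-\nu}=-\alpha_\nu$, $\rho_{-\nu}=\rho_\nu$ and $q_{-\nu}=q_\nu$, so that $\psi_{\bar a}=\overline{\psi_a}$. For every $\gamma$, as $h_1,h_2\to0$,
\begin{equation}\label{eq:smallh}
k_a\to\sigma_aq,\qquad v_a\to\sqrt{4-E^2},\qquad\text{where}\quad q=\arccos(E/2)\in(0,\pi)\setminus\{\pi/2\}.
\end{equation}

Call a quadruple of channels $(a,b,c,d)$ \emph{paired} if at least one of the following holds:
\begin{equation}\label{eq:paired}
a=b\text{ and }c=d;\qquad (c,d)=(b,a);\qquad \gamma=0\text{ and }(c,d)=(\bar a,\bar b).
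\end{equation}
The \emph{chaoticity} is
\[
\cha(\gamma,h_1,h_2)=\min\big\{|k_b-k_a+k_d-k_c|:\ (a,b,c,d)\text{ not paired}\big\}.
\]
In \cite{BBD} the minimum runs over these sums and also over sums with other patterns of signs. Our chaoticity is thus at least theirs, and their hypothesis implies \eqref{eq:hyp} below.

\subsection{Transfer matrices}

The equation $H\Psi=E\Psi$ is equivalent to
\[
\begin{pmatrix}\Psi_{x+1}\\ \Psi_x\end{pmatrix}=T_x^\la\begin{pmatrix}\Psi_x\\ \Psi_{x-1}\end{pmatrix},\qquad
T_x^\la=\begin{pmatrix}(P^*)^{-1}(E-H_\perp-\la V_x)&-(P^*)^{-1}P\\1&0\end{pmatrix}.
\]
Let $\Phi_x$ be the $N\times2N$ matrix with columns $\psi_a(x,\cdot)$, those with $\sigma_a=+$ coming first, and let
\[
K_x=\begin{pmatrix}\Phi_{x+1}\\ \Phi_x\end{pmatrix}.
\]
This matrix is invertible because $\ep{\iu k_\nu^+}\ne\ep{\iu k_\nu^-}$. Since the $\psi_a$ solve the free equation, $T_x^0K_{x-1}=K_x$. The matrix $K_0$ is the change to the channel basis, called $K$ in \cite{BBD}. In that basis the transfer matrix of $L$ layers is $M^\la(L)=K_0^{-1}T_L^\la\cdots T_1^\la K_0$. Removing the free evolution gives
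\begin{equation}\label{eq:defA}
A^\la(L)=M^0(L)^{-1}M^\la(L)=K_L^{-1}\,T_L^\la\cdots T_1^\la\,K_0 .
\end{equation}

\subsection{The scaling limit}

Put $\kappa=((4-E^2)N)^{-1/2}$. The limiting noise is the matrix Brownian motion
\[
\cZ_\gamma=\kappa\begin{pmatrix}\fa&\fb\\ \fb^*&\fa'\end{pmatrix},\qquad \fa^*=-\fa,\quad(\fa')^*=-\fa',\quad \fa_{\nu\nu}=-\fa'_{\nu\nu}=\iu W,
\]
where $W$ is one standard real Brownian motion, common to all $\nu$. The other entries are made from independent standard complex Brownian motions $B$ (so $\E|B(s)|^2=s$ and $\E B(s)^2=0$), independent of $W$.
\begin{itemize}
\item For $\gamma>0$, these are the entries of $\fa$ and $\fa'$ above the diagonal and all entries of $\fb$.
\item For $\gamma=0$, they are the entries of $\fa$ above the diagonal and the entries of $\fb$ on or above it. In this case $\fa'=\overline{\fa}$ and $\fb$ is symmetric.
\end{itemize}

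\begin{thm}[{\cite[Theorem~8]{BBD}}]\label{thm:main}
Let $h_1,h_2$ depend on $\la$ in such a way that, as $\la\to0$,
\begin{equation}\label{eq:hyp}
h_1\to0,\qquad h_2\to0,\qquad\la^{-2}\cha(\gamma,h_1,h_2)\to\infty .
\end{equation}
Then $(A^\la(\lfloor\la^{-2}s\rfloor))_{s\ge0}$ converges in distribution, in the Skorokhod topology, to the unique solution of the It\^o equation
\begin{equation}\label{eq:sde}
\dd\cA(s)=\dd\cZ_\gamma(s)\,\cA(s),\qquad\cA(0)=1 .
\end{equation}
\end{thm}

\subsection{Discussion}

In a proof by the martingale problem, the oscillating phases must be averaged in the bracket of $A^\la$, where they multiply the random solution itself. This is the purpose of the summation by parts in \cite{BBD}. Below they are averaged only in a deterministic geometric sum. The step from sums to products sees nothing but the size of the variances, which is also why no higher moment is needed.

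The proof gives \cite[Proposition~9]{BBD} as well. There $h_1,h_2$ are fixed, and $k_b-k_a+k_d-k_c\notin2\pi\Z$ for all quadruples that are not paired. The only change is that the speeds in \eqref{eq:cov} stay fixed, so the $(a,b)$ entry of $\cZ_\gamma$ is multiplied by $\sqrt{(4-E^2)/(v_av_b)}$.

\section{Proof of the scaling limit}\label{sec:proof}

Write $\cZ=\cZ_\gamma$. As $\cA$ is continuous, it suffices to prove convergence in distribution, denoted $\Rightarrow$, in $D[0,\tau]$ for each fixed $\tau>0$ \cite[Theorem~16.7]{Bil}. We use the Hilbert--Schmidt norm $\|\cdot\|$, which is submultiplicative, and the uniform norm $\|\cdot\|_\infty$ on $[0,\tau]$, which dominates the Skorokhod distance. Throughout, $\la$ is small and the constants $C$ depend only on $N$, $E$ and $\tau$. We record two textbook facts.
\begin{itemize}
\item[(D)] \emph{Doob's inequalities.} A nonnegative c\`adl\`ag submartingale $R$ on $[r,t]$ satisfies $\Prob(\sup R>\eps)\le\E R(t)/\eps$ and $\E\sup R^2\le4\,\E R(t)^2$.
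\item[(A)] \emph{Approximation} \cite[Theorem~3.2]{Bil}. Suppose that $Y_n^\la\Rightarrow Y_n$ as $\la\to0$ for each $n$, that $Y_n\Rightarrow Y$, and that $\lim_n\limsup_{\la\to0}\Prob(\|Y^\la-Y_n^\la\|_\infty>\eps)=0$ for each $\eps>0$. Then $Y^\la\Rightarrow Y$.
\end{itemize}

We first write $A^\la$ as a product of independent factors. Let $\Sigma=\mathrm{diag}(\sigma_a)$.

\begin{lma}\label{lma:factor}
We have $A^\la(L)=(1+X_L)\cdots(1+X_1)$ with $X_x=\iu\la\Sigma\Phi_x^*V_x\Phi_x$, that is,
\begin{equation}\label{eq:X}
(X_x)_{ab}=\iu\la\sigma_a\sum_zV(x,z)\,\overline{\psi_a(x,z)}\,\psi_b(x,z).
\end{equation}
\end{lma}

\begin{proof}
The matrix $\Phi_{x+j}\Sigma\Phi_x^*$ multiplies $\phi_\nu$ by $(\ep{\iu jk_\nu^+}-\ep{\iu jk_\nu^-})/v_\nu$. This number is $0$ for $j=0$ and $\iu/(\rho_\nu\ep{-\iu\alpha_\nu})$ for $j=1$. Hence
\[
K_x\Sigma\Phi_x^*=\iu\begin{pmatrix}(P^*)^{-1}\\0\end{pmatrix},\qquad
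T_x^\la K_{x-1}=K_x-\la\begin{pmatrix}(P^*)^{-1}\\0\end{pmatrix}V_x\Phi_x=K_x(1+X_x).
\]
Insert the last identity repeatedly in \eqref{eq:defA}.
\end{proof}

Next comes the main estimate. For a matrix path $w$ and an interval $I=(r,t]$ write $w(I)=w(t)-w(r)$, with $w(\emptyset)=0$. Let $\cD_n$ be the partition of $(0,\tau]$ into $2^n$ such intervals of equal length, and let $[t]_n$ be the largest multiple of $2^{-n}\tau$ not exceeding $t$. Define the Euler product
\[
(F_nw)(s)=\prod_{I\in\cD_n}\big(1+w(I\cap(0,s])\big),\qquad0\le s\le\tau .
\]
In all products, later intervals stand to the left.

\begin{lma}\label{lma:product}
Let $Z$ be a c\`adl\`ag matrix process with independent, centred, square integrable increments, and put $\eta(I)=\E\|Z(I)\|^2$. Then for all $m\ge n$,
\[
\E\|F_mZ-F_nZ\|_\infty^2\le2\,\ep{\eta((0,\tau])}\sum_{I\in\cD_n}\eta(I)^2 .
\]
\end{lma}

\begin{proof}
For $S\subset\cD_m$ let $Z_S=\prod_{J\in S}Z(J)$, with $Z_\emptyset=1$. By independence, $\E\|Z_S\|^2\le\prod_{J\in S}\eta(J)$ for $S\ne\emptyset$. If $S\ne S'$, some $J$ belongs to just one of the two sets. The centred factor $Z(J)$ then occurs exactly once in $Z_S^*Z_{S'}$ and is independent of the others, so $\E\,\mathrm{Tr}(Z_S^*Z_{S'})=0$.

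Call $S$ \emph{crowded} if two of its members lie in the same $I\in\cD_n$. Multiplying out, with $Z(I)=\sum_{J\subset I}Z(J)$, we find
\[
(F_mZ)(\tau)=\sum_{S}Z_S,\qquad(F_nZ)(\tau)=\sum_{S\text{ not crowded}}Z_S .
\]
Orthogonality and a union bound over the two members now give
\begin{align*}
\E\|(F_mZ-F_nZ)(\tau)\|^2&\le\sum_{S\text{ crowded}}\ \prod_{J\in S}\eta(J)\\
&\le\sum_{I\in\cD_n}\ \sum_{\substack{J,J'\subset I\\ J\text{ before }J'}}\eta(J)\eta(J')\prod_{J''\in\cD_m}\big(1+\eta(J'')\big)
\le\frac12\,\ep{\eta((0,\tau])}\sum_{I\in\cD_n}\eta(I)^2,
\end{align*}
because $\eta$ is additive. Finally, if $(r,t]\in\cD_n$ and $r\le s\le s'\le t$, then
\begin{equation}\label{eq:euler}
(F_nZ)(s')-(F_nZ)(s)=\big(Z(s')-Z(s)\big)\,(F_nZ)(r).
\end{equation}
So $F_nZ$, and likewise $F_mZ$, is a martingale in the filtration generated by the increments of $Z$. Apply (D) to the norm of their difference.
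\end{proof}

We shall apply this to $\cZ$ and to
\[
Z^\la(s)=\sum_{1\le x\le\la^{-2}s}X_x .
\]
By \eqref{eq:X} and \eqref{eq:smallh}, the $X_x$ are independent and centred, with $\E\|X_x\|^2\le C\la^2$. Therefore
\begin{equation}\label{eq:var}
\E\|Z^\la(I)\|^2\le C(|I|+\la^2),\qquad\text{and also}\qquad\E\|\cZ(I)\|^2\le C|I| .
\end{equation}
The next lemma is a Donsker theorem and corresponds to \cite[Lemma~11]{BBD}. We prove it in full. Its last step uses a maximal inequality in the manner of Brown \cite{Br}.

\begin{lma}\label{lma:noise}
Under \eqref{eq:hyp}, $Z^\la\Rightarrow\cZ$ in $D[0,\tau]$.
\end{lma}

\begin{proof}
\emph{Covariances.} Fix an interval $I$. Both $Y=Z^\la(I)$ and $Y=\cZ(I)$ satisfy $\overline{Y_{ab}}=-\sigma_a\sigma_bY_{ba}$. The numbers $\E Y_{ab}Y_{cd}$ thus determine all covariances of real and imaginary parts. For the limit,
\begin{equation}\label{eq:covlimit}
\E\,\cZ(I)_{ab}\cZ(I)_{cd}=\begin{cases}-\sigma_a\sigma_c\,\kappa^2|I|&\text{if $(a,b,c,d)$ is paired,}\\0&\text{otherwise.}\end{cases}
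\end{equation}
Indeed, $\cZ_{aa}=\iu\kappa\sigma_aW$ gives the first case of \eqref{eq:paired}. For $a\ne b$, the expectation vanishes unless $\cZ_{cd}=\pm\overline{\cZ_{ab}}$. The entries with this property are $\cZ_{ba}$ and, when $\gamma=0$, $\cZ_{\bar a\bar b}=\overline{\cZ_{ab}}$. They give the other two cases.

For the wire, \eqref{eq:X} yields
\[
\E\,Z^\la(I)_{ab}Z^\la(I)_{cd}=-\sigma_a\sigma_c\,\la^2\sum_{x:\,\la^2x\in I}\ \sum_z\big(\overline{\psi_a}\psi_b\overline{\psi_c}\psi_d\big)(x,z).
\]
If the quadruple is paired, the phases cancel and this equals
\begin{equation}\label{eq:cov}
-\sigma_a\sigma_c\,\frac{|I|+O(\la^2)}{N\sqrt{v_av_bv_cv_d}},
\end{equation}
which tends to \eqref{eq:covlimit} by \eqref{eq:smallh}. Otherwise the sum over $x$ is geometric with ratio $\ep{\iu\omega}$, where $\omega=k_b-k_a+k_d-k_c$, and the expression has modulus at most $C\la^2/|1-\ep{\iu\omega}|$. By \eqref{eq:smallh}, $\omega$ tends to one of $0,\pm2q,\pm4q$, and only the first of these lies in $2\pi\Z$. So either $|1-\ep{\iu\omega}|$ stays away from zero, or eventually $|1-\ep{\iu\omega}|\ge|\omega|/2\ge\cha/2$. By \eqref{eq:hyp}, the bound tends to zero in both cases.

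\emph{One increment.} Let $\ell$ be a real-valued, real-linear functional on matrices. Then $\ell(Z^\la(I))=\sum_{x,z}u_{xz}V(x,z)$ with deterministic real coefficients that are uniformly $O(\la)$. We have just shown that $\sum u_{xz}^2\to\E\,\ell(\cZ(I))^2$. Since $\E\ep{\iu uV(x,z)}=\exp(-u^2/2+o(u^2))$ as $u\to0$, it follows that $\E\ep{\iu\ell(Z^\la(I))}\to\E\ep{\iu\ell(\cZ(I))}$. Thus $Z^\la(I)\Rightarrow\cZ(I)$.

\emph{Paths.} The increments over the intervals of $\cD_n$ are independent, so they converge jointly, and $Z^\la([\,\cdot\,]_n)\Rightarrow\cZ([\,\cdot\,]_n)$. Also $\cZ([\,\cdot\,]_n)\to\cZ$ uniformly as $n\to\infty$. On each $I=(r,t]\in\cD_n$, apply (D) to the submartingale $(\|Z^\la(s)-Z^\la(r)\|-\eps)_+$. This gives
\[
\Prob\big(\|Z^\la-Z^\la([\,\cdot\,]_n)\|_\infty>2\eps\big)\le\frac1\eps\sum_{I\in\cD_n}\E\big(\|Z^\la(I)\|-\eps\big)_+ .
\]
The variables on the right are bounded in $L^2$ by \eqref{eq:var}, so their means converge as $\la\to0$ to the corresponding means for $\cZ$. Since $(y-\eps)_+\le y^4/\eps^3$ and $\E\|\cZ(I)\|^4\le C|I|^2$, the limit of the right side is at most $C\eps^{-4}2^{-n}$. Now (A) applies.
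\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $2^{-m}\tau\le\la^2$, each interval of $\cD_m$ contains at most one of the points $\la^2x$. Lemma~\ref{lma:factor} then says that $A^\la(\lfloor\la^{-2}\,\cdot\,\rfloor)=F_mZ^\la$. By Lemma~\ref{lma:product} and \eqref{eq:var},
\begin{equation}\label{eq:first}
\E\big\|A^\la(\lfloor\la^{-2}\,\cdot\,\rfloor)-F_nZ^\la\big\|_\infty^2\le C(2^{-n}+\la^2).
\end{equation}

For fixed $n$, $(F_nw)(s)$ is a polynomial in the values $w(s\wedge j2^{-n}\tau)$, $0\le j\le2^n$. So $F_n$ is measurable, and it is continuous in the uniform norm. Skorokhod convergence to a continuous path is uniform. Hence Lemma~\ref{lma:noise} and the continuous mapping theorem give
\begin{equation}\label{eq:second}
F_nZ^\la\Rightarrow F_n\cZ\qquad(\la\to0).
\end{equation}

Lemma~\ref{lma:product} and \eqref{eq:var} also give $\E\|F_m\cZ-F_n\cZ\|_\infty^2\le C2^{-n}$ for $m\ge n$. So there is a continuous adapted process $Y$ with
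\begin{equation}\label{eq:third}
\E\|F_n\cZ-Y\|_\infty^2\to0\qquad(n\to\infty).
\end{equation}
By \eqref{eq:euler}, $(F_n\cZ)(s)=1+\int_0^s\dd\cZ(t)\,(F_n\cZ)([t]_n)$. The integrand differs from $Y(t)$ by at most $\|F_n\cZ-Y\|_\infty+\|Y([\,\cdot\,]_n)-Y\|_\infty$, which tends to zero in $L^2$ by \eqref{eq:third} and dominated convergence. The It\^o isometry shows that $Y$ solves \eqref{eq:sde}, so $Y=\cA$.

Statements \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third} supply the three hypotheses of (A), and the theorem follows.
\end{proof}

\end{document}
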